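\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cut}{\operatorname{Cut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Sharp heat kernel estimates on metric cones]{Sharp two-sided heat kernel estimates in a conical singular space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=C(Y)$ be the product cone over a closed Riemannian manifold $Y$, and let
$\LL_V=-\Delta_g+V_0(y)r^{-2}$ be nonnegative, with $V_0$ bounded. We determine the heat kernel of $\LL_V$ up to a bounded factor, at all times and all points, with no assumption on the geometry of $Y$. The upper and the lower bound are the same expression: a Gaussian with the exact exponent $d^2/4t$, a weight at the tip, and an explicit integral involving only the distance function of $Y$. We deduce the optimal bounds in terms of the angular distance, closed formulas for cones over spheres and for Hardy operators on $\R^n$, and a necessary and sufficient condition for the Gaussian upper bound to hold with the constant $4$. The proof combines the Hartman--Watson law with Molchanov's midpoint method on $Y$.
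\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and a closed connected Riemannian manifold $(Y,h)$ of dimension $n-1$. The cone over $Y$ is $X=(0,\infty)_r\times Y$ with the metric $g=dr^2+r^2h$, the setting of Cheeger \cite{Ch} and Cheeger--Taylor \cite{CT}. Given a real function $V_0\in L^\infty(Y)$, we study the Friedrichs extension from $C_c^\infty(X)$ of
\begin{equation}\label{LV}
\LL_V=-\Delta_g+V_0(y)r^{-2},\qquad\text{assuming}\quad A:=-\Delta_h+V_0+\tfrac{(n-2)^2}4\geq0 .
\end{equation}
Let $0\leq\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of $A$, and set $\mu_k=\sqrt{\lambda_k}$ and $\sigma=\frac{n-2}2-\mu_0$. For $t>0$ and two points $x=(r,y)$, $x'=(s,y')$ of $X$ we write
\[
z=\frac{rs}{2t},\qquad \delta=d_h(y,y'),\qquad d^2=d(x,x')^2=r^2+s^2-2rs\cos\bar\delta ,
\]
where $\bar a=\min\{a,\pi\}$. The constants in $\lesssim$ and in the two-sided relation $\asymp$ depend only on $(Y,h)$ and $V_0$, unless other parameters have been fixed.

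For $V_0=0$, upper bounds for the heat kernel are due to Li \cite{L1,L2} and lower bounds to Coulhon--Li \cite{CL}; on flat two-dimensional cones the kernel has been explicit since Carslaw \cite{Car}. For smooth $V_0$ with $\lambda_0>0$, Huang and Zhang \cite{HZ} obtained
\begin{equation}\label{HZ}
e^{-t\LL_V}(x,x')\leq C\min\{1,z\}^{-\sigma}\,t^{-\frac n2}e^{-\frac{d^2}{ct}}
\end{equation}
with some $c>0$. For the Hardy operator $-\Delta+a|x|^{-2}$ on $\R^n$ we refer to Liskevich--Sobol \cite{LS} and Milman--Semenov \cite{MS}, and to \cite{BFT,IKO} for upper bounds with $c=4+\eps$. Two general methods also bear on the problem. Weighted Harnack inequalities \cite{GS} give two-sided bounds with different constants in the two exponents, and the Phragm\'en--Lindel\"of method \cite{CS} gives upper bounds with $c=4$ and a polynomial loss.

These methods do not give the order of magnitude of the kernel when $d^2/t$ is large. That requires an upper and a lower bound whose ratio is bounded, as in the theorem of Nowak--Sj\"ogren--Szarek \cite{NSS} for the sphere. In this paper we prove such an estimate on every cone. For $y,y',w\in Y$ let
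\[
\ell=\ell(w)=\sqrt{2d_h(y,w)^2+2d_h(w,y')^2}.
\]
Then $\ell(w)\geq\delta$, with equality exactly when $w$ is the midpoint of a minimizing geodesic from $y$ to $y'$. For $z\geq1$ define
\begin{equation}\label{F}
\FF(z;y,y')=z^{\frac14}\int_Y\frac{\big(1+\sqrt z\,(\pi-\ell)_+\big)^{n-\frac32}}{\big(1+\sqrt z\,(\ell-\pi)_+\big)^{n-\frac12}}\;e^{-z(\cos\bar\delta-\cos\bar\ell)}\,dw,
\end{equation}
where $dw$ is the Riemannian measure. This function does not depend on $V_0$, and $\FF(1;y,y')\asymp1$.

\begin{theorem}\label{thm:main}
Let $\LL_V$ be as in \eqref{LV}. For all $t>0$ and $x,x'\in X$,
\begin{equation}\label{main}
e^{-t\LL_V}(x,x')\asymp\min\{1,z\}^{-\sigma}\;t^{-\frac n2}e^{-\frac{d^2}{4t}}\;\FF\big(\max\{1,z\};y,y'\big).
\end{equation}
\end{theorem}

The size of $\FF$ is governed by the conjugate points of $Y$. We call $(y,y')$ a \emph{focusing pair} if $y$ and $y'$ are conjugate along some minimizing geodesic joining them. For $z\geq1$ put $\kappa=|\pi-\delta|+z^{-1/2}$ and
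\[
\FF_-=\begin{cases}\kappa^{\frac{n-2}2},&\delta\leq\pi,\\ z^{-\frac{n-1}2}\kappa^{-\frac n2},&\delta\geq\pi,\end{cases}
\qquad
\FF_+=\begin{cases}(1+z\sin^2\delta)^{\frac{n-2}2},&\delta\leq\pi,\\ \big(1+\sqrt z\,(\delta-\pi)\big)^{-(n-1)},&\delta\geq\pi.\end{cases}
\]

\begin{theorem}\label{thm:explicit}
The following hold uniformly in $z\geq1$ and $y,y'\in Y$.
\begin{enumerate}
\item[(i)] For every $Y$ we have $\FF_-\lesssim\FF\lesssim\FF_+$.
\item[(ii)] We have $\FF\asymp\FF_-$ if and only if $Y$ has no focusing pair at distance $\leq\pi$.
\item[(iii)] If $Y$ is the round sphere of radius $\rho$, then
\[
\FF\asymp\FF_-\times\begin{cases}\big(\pi\rho-\delta+(z\kappa)^{-1}\big)^{-\frac{n-2}2},&\delta\leq\pi,\\ \big(\pi\rho-\delta+\kappa\big)^{-\frac{n-2}2},&\delta\geq\pi.\end{cases}
\]
In particular $\FF\asymp\FF_+$ at antipodal points, and $\FF\asymp1$ everywhere if $\rho=1$.
\end{enumerate}
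\end{theorem}

Both bounds in (i) are therefore optimal for every $n$ and every $\delta>0$. The lower one is attained on flat tori, and the upper one on the sphere of radius $\delta/\pi$. Our last result says when the correction can be dropped from the upper bound.

\begin{theorem}\label{thm:four}
The bound \eqref{HZ} holds with $c=4$ if and only if
\begin{equation}\label{crit}
\vol\{w\in Y:\ell(w)^2\leq\delta^2+\eps\}\lesssim\eps^{\frac{n-1}2}(\pi-\delta)^{-\frac{n-2}2}
\end{equation}
for all $\eps>0$ and all $y,y'$ with $\delta<\pi$. This condition fails if $Y$ has a focusing pair at distance $<\pi$. It holds if $Y$ has no focusing pair at distance $\leq\pi$, and also if the conjugate radius of $Y$ is at least $\pi$.
\end{theorem}

\begin{remark}
Since $d^2\geq4tz(1-\cos\bar\delta)$, Theorem \ref{thm:explicit}(i) implies
\[
(1+d^2/t)^{-\frac{n-1}2}\lesssim\FF(\max\{1,z\};y,y')\lesssim(1+d^2/t)^{\frac{n-2}2}.
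\]
So \eqref{HZ} holds for every $c>4$, and the reverse inequality holds for every $c<4$. By the same theorem, the reverse inequality with $c=4$ is true if $\operatorname{diam}Y<\pi$ and false if $\operatorname{diam}Y>\pi$.

The critical case $\lambda_0=0$ is included, and \eqref{LV} cannot be relaxed: if $\lambda_0<0$, then $\LL_V$ is unbounded from below, by scaling and the sharpness of Hardy's inequality. If $Y$ is disconnected, the theorems apply to each component.
\end{remark}

\begin{remark}
When $Y$ is the unit sphere we obtain, on $\R^n$,
\[
e^{-t(-\Delta+V_0(x/|x|)|x|^{-2})}(x,x')\asymp\min\Big\{1,\frac{|x||x'|}t\Big\}^{-\sigma}t^{-\frac n2}e^{-\frac{|x-x'|^2}{4t}} .
\]
Even for constant $V_0$ this sharpens the bounds in \cite{LS,MS,BFT,IKO}. With the exact exponent and $\sigma\neq0$, the customary weight $\min\{1,|x|/\sqrt t\}^{-\sigma}\min\{1,|x'|/\sqrt t\}^{-\sigma}$ no longer gives a two-sided bound, as one sees by taking $t=1$ and $|x|=1/|x'|\to\infty$.
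\end{remark}

\begin{remark}
The distance $\pi$ is also the threshold for dispersive estimates on cones; see Jia--Zhang \cite{JZ1,JZ2} and Taira \cite{Ta}. For the heat kernel only minimizing geodesics matter. If the shortest focusing pair is at distance exactly $\pi$, then \eqref{crit} still decides the question, but we do not have an equivalent condition in terms of Jacobi fields alone.
\end{remark}

\begin{remark}
The argument of \cite{HZ} uses the wave group of $Y$, whose kernel changes sign. We write the heat kernel of $X$ instead as a positive average of heat kernels of $Y$, with the density of Hartman--Watson \cite{HW} and Yor \cite{Yor}. This is the analytic form of the classical skew product decomposition of Brownian motion. On $Y$ we use the midpoint method of Molchanov \cite{Mol}, developed further in \cite{Hsu,BBN,NS}. The main step is Lemma \ref{lem:moment}, a two-sided estimate for the resulting averages which is uniform across $\ell=\pi$. It does not need pointwise asymptotics of the density, such as those of \cite{Pi}.
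\end{remark}

\section{Representation of the heat kernel}

This section expresses $e^{-t\LL_V}$ through the heat kernel of $Y$ and collects what we need about the latter. From now on $m=n-1$ and $D=\operatorname{diam}Y$. Let $q_u$ and $q_u^0$ be the kernels of $e^{-uA/2}$ and $e^{u\Delta_h/2}$, and let $\Cut\subset Y\times Y$ be the closed set of pairs $(y,y')$ with $y'$ in the cut locus of $y$.

We use two classical facts, for which see \cite{Mol} and \cite[Sections 5.1 and 5.3]{Hsu}. For each fixed $U<\infty$ and all $0<u\leq U$,
\begin{align}
u^{-\frac m2}e^{-\frac{\delta^2}{2u}}\lesssim q^0_u(y,y')&\lesssim u^{-m}e^{-\frac{\delta^2}{2u}}&&\text{on }Y\times Y,\label{Y1}\\
q^0_u(y,y')&\lesssim u^{-\frac m2}e^{-\frac{\delta^2}{2u}}&&\text{on compact sets disjoint from }\Cut.\label{Y2}
\end{align}
As $V_0$ is bounded, the Trotter formula gives $q_u\asymp q_u^0$ for $u\leq U$.

Let $\{\varphi_k\}$ be a real orthonormal basis with $A\varphi_k=\lambda_k\varphi_k$. The $\varphi_k$ are continuous, $\lambda_0$ is simple, and we take $\varphi_0>0$. If $f=r^{-m/2}\sum_kb_k(r)\varphi_k(y)\in C_c^\infty(X)$, then
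\[
\langle\LL_Vf,f\rangle=\sum_k\int_0^\infty\Big(|b_k'|^2+\frac{\lambda_k-\frac14}{r^2}|b_k|^2\Big)dr .
\]
Finite sums of this type with $b_k\in C_c^\infty(0,\infty)$ form a core for the closed form. Thus $\LL_V$ is a direct sum of Friedrichs extensions of Bessel operators of orders $\mu_k\geq0$. As in \cite{CT} and \cite[Section 2]{HZ}, the Hankel transform and Weber's integral \cite[\S13.31]{Wa} give
\begin{equation}\label{rep}
e^{-t\LL_V}(x,x')=(2t)^{-\frac n2}e^{-\frac{d^2}{4t}}\;z^{-\frac{n-2}2}e^{-z\cos\bar\delta}\,\KK(z;y,y'),
\end{equation}
where
\[
\KK(z;y,y')=\sum_k\varphi_k(y)\varphi_k(y')I_{\mu_k}(z).
\]
The series converges absolutely and uniformly for bounded $z$. Indeed, the power series of $I_\mu$ and the bound \eqref{Y1} with $y=y'$, $u=R^{-2}$ show that
\begin{equation}\label{conv}
0<I_\mu(z)\leq\frac{(z/2)^\mu e^{z^2/4}}{\Gamma(\mu+1)},\qquad\sum_{\mu_k\leq R}\varphi_k(y)^2\lesssim R^{2m}\quad(R\geq1).
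\end{equation}

By \cite{HW,Yor}, see also \cite[Section 2]{MY}, the function
\[
\theta(z,u)=\frac{z\,e^{\pi^2/2u}}{\sqrt{2\pi^3u}}\int_0^\infty e^{-\frac{\tau^2}{2u}-z\cosh\tau}\sinh\tau\,\sin\frac{\pi\tau}u\,d\tau
\]
is \emph{nonnegative} for $z,u>0$ and satisfies
\begin{equation}\label{HW}
I_{|\mu|}(z)=\int_0^\infty e^{-\mu^2u/2}\,\theta(z,u)\,du,\qquad\mu\in\R .
\end{equation}
Hence, by Fubini's theorem,
\begin{equation}\label{sub}
\KK(z;y,y')=\int_0^\infty q_u(y,y')\,\theta(z,u)\,du>0 .
\end{equation}
We shall also use
\begin{equation}\label{K0}
K_0(z):=\int_0^\infty e^{-z\cosh\tau}d\tau=\int_0^\infty z\tau\sinh\tau\,e^{-z\cosh\tau}d\tau\leq\sqrt{\frac\pi{2z}}\,e^{-z}.
\end{equation}
Bounding the sine by its argument gives $\theta(z,u)\leq(2\pi)^{-1/2}u^{-3/2}e^{\pi^2/2u}K_0(z)$, so
\begin{equation}\label{tail}
\int_1^\infty\theta(z,u)\,du\lesssim z^{-\frac12}e^{-z}.
\end{equation}

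Finally, for $y,y'\in Y$ we set
\[
E(w)=\ell(w)^2-\delta^2,\qquad W(\eps)=\eps^{-\frac m2}\vol\{w:E(w)\leq\eps\}.
\]
The triangle inequality gives
\begin{equation}\label{shell}
E(w)\geq(2d_h(y,w)-\delta)^2,\qquad E(w)\geq(2d_h(w,y')-\delta)^2 .
\end{equation}
The next lemma is a uniform version of Molchanov's formula; compare \cite{NS}.

\begin{lemma}\label{lem:Y}
Fix $U<\infty$. Uniformly in $y,y'\in Y$,
\begin{gather}
W(\eps)\gtrsim1\quad(0<\eps\leq U),\qquad W(\eps)\lesssim(1+\delta^2/\eps)^{\frac{m-1}2}\quad(\eps>0),\label{W}\\
q_u(y,y')\asymp u^{-m}\int_Ye^{-\frac{\ell(w)^2}{2u}}dw\quad(0<u\leq U),\qquad q_u(y,y')\lesssim1\quad(u\geq1).\label{q}
\end{gather}
\end{lemma}

\begin{proof}
If $E(w)=0$, then $w$ is a midpoint, so neither $(y,w)$ nor $(w,y')$ belongs to $\Cut$. By compactness there is $\eps_0>0$ such that the same holds on the compact set $\{E\leq\eps_0\}\subset Y^3$. On this set $E$ is smooth in $w$, with uniformly bounded derivatives. Since $E$ is uniformly Lipschitz, a ball of fixed radius about any midpoint $w_0$ lies in $\{E\leq\eps_0\}$, and there $E(w)\lesssim d_h(w,w_0)^2$. This proves the first bound in \eqref{W}. By \eqref{shell} and polar coordinates at $y$, we have $\vol\{E\leq\eps\}\lesssim\sqrt\eps\,(\delta+\sqrt\eps)^{m-1}$, which is the second.

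Next write $q^0_u(y,y')=\int_Yq^0_{u/2}(y,w)q^0_{u/2}(w,y')\,dw$. By \eqref{Y1} the integrand is $\gtrsim u^{-m}e^{-\ell^2/2u}$ everywhere, and by \eqref{Y2} the reverse inequality holds where $E\leq\eps_0$. By \eqref{Y1} and \eqref{W}, the remaining region contributes at most a constant times
\[
u^{-2m}e^{-\frac{\delta^2+\eps_0}{2u}}\lesssim u^{-\frac m2}e^{-\frac{\delta^2}{2u}}W(u)\lesssim u^{-m}\int_{\{E\leq u\}}e^{-\frac{\ell^2}{2u}}dw .
\]
This proves the first part of \eqref{q}. For $u\geq1$, the eigenfunction expansion and $\lambda_k\geq0$ give $q_u(y,y')\leq\sup_wq_1(w,w)$.
\end{proof}

\section{The proof of the two-sided bound}

In view of \eqref{rep}, Theorem \ref{thm:main} is equivalent to the following lemma.

\begin{lemma}\label{lem:key}
Uniformly in $y,y'\in Y$,
\begin{align}
\KK(z;y,y')&\asymp z^{\mu_0},&&0<z\leq1,\label{small}\\
\KK(z;y,y')&\asymp z^{\frac{n-2}2}e^{z\cos\bar\delta}\,\FF(z;y,y'),&&z\geq1.\label{large}
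\end{align}
\end{lemma}

\subsection{The proof of \eqref{small}}
By \eqref{conv}, the series for $z^{-\mu_0}\KK$ converges uniformly and extends continuously to $[0,1]\times Y\times Y$. Since $\mu_k>\mu_0$ for $k\geq1$, its value at $z=0$ is
\[
\frac{\varphi_0(y)\varphi_0(y')}{2^{\mu_0}\Gamma(\mu_0+1)}>0 .
\]
It is positive for $z>0$ by \eqref{sub}. Compactness gives \eqref{small}.

\subsection{The proof of \eqref{large}}
Let $z\geq1$. By \eqref{sub} and \eqref{q}, we have to estimate $\int u^{-m}e^{-\ell^2/2u}\theta(z,u)\,du$. We first do this with $u^{-1/2}$ in place of $u^{-m}$, where there is an exact formula, and then use positivity to change the power. For $\Lambda\geq-1$, which plays the role of $\ell^2$, define
\[
\Psi(\Lambda)=\int_0^\infty(2\pi u)^{-\frac12}e^{-\frac\Lambda{2u}}\theta(z,u)\,du
\]
and
\[
G(\Lambda)=\begin{cases}e^{z\cos\sqrt\Lambda},&\Lambda\leq\pi^2,\\[1mm] \dfrac{e^{-z}}{1+\sqrt z(\Lambda-\pi^2)},&\Lambda\geq\pi^2,\end{cases}
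\qquad
v(\Lambda)=\begin{cases}\sqrt z+z(\pi^2-\Lambda),&\Lambda\leq\pi^2,\\[1mm] \dfrac{\sqrt z}{1+\sqrt z(\Lambda-\pi^2)},&\Lambda\geq\pi^2.\end{cases}
\]
Here $\cos\sqrt\Lambda=\cosh\sqrt{-\Lambda}$ for $\Lambda<0$. The proof has four steps.

\medskip
\noindent\textbf{Step 1:} the size of $\Psi$.

\begin{lemma}\label{lem:Psi}
For $z\geq1$ and $\Lambda\geq-1$ we have $\Psi(\Lambda)\asymp G(\Lambda)$, with absolute constants.
\end{lemma}

\begin{proof}
For real or purely imaginary $\ell$ we have
\[
(2\pi u)^{-\frac12}e^{-\frac{\ell^2}{2u}}=\frac1\pi\int_0^\infty e^{-\mu^2u/2}\cos(\mu\ell)\,d\mu .
\]
So by \eqref{HW} and Fubini's theorem,
\[
\Psi(\ell^2)=\frac1\pi\int_0^\infty I_\mu(z)\cos(\mu\ell)\,d\mu,
\]
and the right side is entire in $\ell$ by \eqref{conv}. We insert a factor $e^{-\eps\mu}$ and Schl\"afli's formula \cite[\S6.22]{Wa}
\[
I_\mu(z)=\frac1\pi\int_0^\pi e^{z\cos\tau}\cos(\mu\tau)\,d\tau-\frac{\sin\mu\pi}\pi\int_0^\infty e^{-z\cosh\tau-\mu\tau}d\tau,
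\]
and integrate in $\mu$. The first term gives the Poisson integral of $\frac1{2\pi}e^{z\cos\tau}\mathbf 1_{|\tau|<\pi}$. Letting $\eps\to0$, we get for real $\ell\neq\pm\pi$ the classical formula (compare \cite{Car,Yor})
\begin{equation}\label{carslaw}
2\pi\Psi(\ell^2)=e^{z\cos\ell}\mathbf 1_{|\ell|<\pi}-S(\pi+\ell)-S(\pi-\ell),
\end{equation}
where
\[
S(a)=\frac1\pi\int_0^\infty\frac{a\,e^{-z\cosh\tau}}{a^2+\tau^2}\,d\tau .
\]
The function $S$ is holomorphic for $\operatorname{Re}a>0$. Hence \eqref{carslaw}, with the indicator replaced by $1$, also holds for imaginary $\ell$.

For $a>0$ we have $0<S(a)\leq\frac12e^{-z}$. If $\operatorname{Re}a\geq\pi$, then
\[
\Big|\frac a{a^2+\tau^2}\Big|=\frac12\Big|\frac1{a+i\tau}+\frac1{a-i\tau}\Big|\leq\frac1\pi,
\]
so $|S(a)|\leq\pi^{-2}K_0(z)\leq\frac16e^{-z}$ by \eqref{K0}. For $-1\leq\Lambda<\pi^2$ it follows that
\[
|2\pi\Psi(\Lambda)-G(\Lambda)|\leq\tfrac23e^{-z}\leq\tfrac23G(\Lambda).
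\]

For $\Lambda=\ell^2>\pi^2$, formula \eqref{carslaw} reads $2\pi\Psi=S(\ell-\pi)-S(\ell+\pi)$. An integration by parts turns this into
\[
2\pi\Psi(\Lambda)=\frac1\pi\int_0^\infty z\sinh\tau\,e^{-z\cosh\tau}\arctan\frac{2\pi\tau}{\Lambda-\pi^2+\tau^2}\,d\tau .
\]
By \eqref{K0} this is at most $\min\{\frac12e^{-z},\,2K_0(z)/(\Lambda-\pi^2)\}\lesssim G(\Lambda)$. The integrand is positive, and on the interval $\frac12\leq\sqrt z\,\tau\leq1$ it is $\gtrsim\sqrt z\,G(\Lambda)$. This gives the lower bound. The case $\Lambda=\pi^2$ follows by continuity.
\end{proof}

\noindent\textbf{Step 2:} the function $G$ varies on the scale $1/v$.

\begin{lemma}\label{lem:scale}
Let $z\geq1$, $\Lambda\geq0$, $a\geq-\frac12$ and $\Lambda'=\Lambda+a/v(\Lambda)$. Then $\Lambda'\geq-1$, and:
\begin{enumerate}
\item[(a)] if $|a|\leq\frac12$, then $v(\Lambda')\asymp v(\Lambda)$ and $G(\Lambda')\asymp G(\Lambda)$;
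\item[(b)] if $a\geq0$ and $\beta\geq0$, then
$v(\Lambda')^\beta G(\Lambda')\leq C_\beta(1+a)^{-\beta-1}v(\Lambda)^\beta G(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $1/v(\Lambda)\leq1+(\Lambda-\pi^2)_+$. In the variable $\tau=\sqrt z(\pi^2-\Lambda)$ write $v=\sqrt z\,\omega(\tau)$ and $G=e^{-z+f(\tau)}$. Then $f(0)=0$ and
\begin{align*}
\omega(\tau)&=(1-\tau)^{-1},&f(\tau)&=\log\omega(\tau)&&(\tau\leq0),\\
\omega(\tau)&=1+\tau,&f'(\tau)&=\frac{\sqrt z}2\,\frac{\sin\sqrt\Lambda}{\sqrt\Lambda}\asymp\tau&&(\tau>0),
\end{align*}
the last relation being valid on the whole range $-1\leq\Lambda<\pi^2$. If $\tau'$ corresponds to $\Lambda'$, then $a=\omega(\tau)(\tau-\tau')$.

(a) The function $1/\omega$ is $1$-Lipschitz and $|\tau-\tau'|\leq1/(2\omega(\tau))$. So $\frac23\omega(\tau)\leq\omega\leq2\omega(\tau)$ between $\tau$ and $\tau'$. Since $0\leq f'\lesssim\omega$, we also get $|f(\tau)-f(\tau')|\lesssim1$.

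(b) Let $Q=v(\Lambda')^\beta G(\Lambda')/(v(\Lambda)^\beta G(\Lambda))$. If $\tau\leq0$, then $Q=(1+a)^{-\beta-1}$. If $0\leq\tau'\leq\tau$, then $Q\leq e^{-c(\tau^2-\tau'^2)}$, while
\[
a=(1+\tau)(\tau-\tau')\leq2+2(\tau^2-\tau'^2).
\]
If $\tau'<0<\tau$, then $Q\leq e^{-c\tau^2}(1+|\tau'|)^{-\beta-1}$, while $1+a\leq(1+\tau)^2(1+|\tau'|)$. In each case (b) follows.
\end{proof}

\noindent\textbf{Step 3:} changing the power of $u$.

\begin{lemma}\label{lem:moment}
There is an absolute constant $B$ such that, for each fixed $\beta>0$ and all $z\geq1$, $\Lambda\geq0$,
\[
\int_0^{B/v(\Lambda)}u^{-\beta-\frac12}e^{-\frac\Lambda{2u}}\theta(z,u)\,du\asymp\int_0^\infty u^{-\beta-\frac12}e^{-\frac\Lambda{2u}}\theta(z,u)\,du\asymp v(\Lambda)^\beta G(\Lambda).
\]
\end{lemma}

\begin{proof}
Give $(0,\infty)$ the probability measure
\[
d\mathbb P=\Psi(\Lambda)^{-1}(2\pi u)^{-\frac12}e^{-\frac\Lambda{2u}}\theta(z,u)\,du,
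\]
and let $T=1/(2uv(\Lambda))$. Then
\[
\mathbb E\,e^{-aT}=\frac{\Psi(\Lambda+a/v(\Lambda))}{\Psi(\Lambda)},\qquad a\geq-\tfrac12 .
\]
By Lemmas \ref{lem:Psi} and \ref{lem:scale}(a) we have $\mathbb E\,e^{T/2}\lesssim1$, and so $\mathbb E\,T^\beta\lesssim1$. By Lemmas \ref{lem:Psi} and \ref{lem:scale}(b) with $\beta=0$, there is an absolute constant $a>0$ with $\mathbb E\,e^{-aT}\leq\frac12$. Choose $c>0$ with $e^{-ac}=\frac34$. Then $\mathbb P(T<c)\leq\frac23$, and so $\mathbb E[T^\beta\mathbf 1_{T\geq c}]\geq c^\beta/3$. Multiplying these two bounds by $v(\Lambda)^\beta\Psi(\Lambda)$ proves the lemma with $B=1/(2c)$.
\end{proof}

\noindent\textbf{Step 4:} conclusion. Let $\Phi=v^{m-\frac12}G$. Since $\ell\leq2D$, we have
\begin{equation}\label{floor}
1/v(\ell^2)\leq1+4D^2,\qquad\Phi(\ell^2)\gtrsim z^{-\frac12}e^{-z}.
\end{equation}
We apply \eqref{sub}, \eqref{q} and Lemma \ref{lem:moment} with $\beta=m-\frac12$. With $U=B(1+4D^2)$ they give
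\[
\KK\gtrsim\int_Y\int_0^Uu^{-m}e^{-\frac{\ell^2}{2u}}\theta(z,u)\,du\,dw\gtrsim\int_Y\Phi(\ell^2)\,dw .
\]
Using also \eqref{tail} and \eqref{floor},
\[
\KK\lesssim\int_Y\int_0^1u^{-m}e^{-\frac{\ell^2}{2u}}\theta(z,u)\,du\,dw+\int_1^\infty\theta(z,u)\,du\lesssim\int_Y\Phi(\ell^2)\,dw .
\]
Finally $|\pi^2-\ell^2|\asymp|\pi-\ell|$, so the definitions of $v$ and $G$ show that
\begin{equation}\label{FPhi}
\FF(z;y,y')\asymp z^{-\frac{m-1}2}e^{-z\cos\bar\delta}\int_Y\Phi(\ell^2)\,dw .
\end{equation}
This proves \eqref{large}, and with it Theorem \ref{thm:main}.\qed

\section{The proof of the explicit bounds}

In this section we prove Theorem \ref{thm:explicit}. From now on $z\geq1$ and $v=v(\delta^2)$, so that $v\asymp z\kappa$ for $\delta\leq\pi$ and $v\asymp1/\kappa$ for $\delta\geq\pi$. The first lemma reduces the problem to the volume ratio $W$.

\begin{lemma}\label{lem:FW}
We have
\[
\FF_-\,W\Big(\frac1{2v}\Big)\lesssim\FF\lesssim\FF_-\sum_{j\geq0}2^{-\frac{j(m+1)}2}\,W\Big(\frac{2^j}v\Big).
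\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scale},
\[
\mathbf 1_{\{vE\leq1/2\}}\lesssim\frac{\Phi(\delta^2+E)}{\Phi(\delta^2)}\lesssim(1+vE)^{-m-\frac12}\lesssim\sum_{j\geq0}2^{-j(m+\frac12)}\mathbf 1_{\{vE\leq2^j\}} .
\]
Integrate over $Y$ and use \eqref{FPhi}, noting that
\[
z^{-\frac{m-1}2}e^{-z\cos\bar\delta}\,\Phi(\delta^2)\,v^{-\frac m2}=\frac{(v/z)^{\frac{m-1}2}}{1+\sqrt z(\delta^2-\pi^2)_+}\asymp\FF_- .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:focus}
The focusing pairs form a closed subset of $Y\times Y$. On a compact set containing no focusing pair, $W(\eps)$ is bounded uniformly in $\eps>0$. At a focusing pair, $W(\eps)\to\infty$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The first claim follows from the compactness of the set of minimizing geodesics and the continuity of $d\exp$. The number $\ell(w)^2$ is the energy of the broken geodesic passing through $y,w,y'$ at times $0,\frac12,1$. Hence the Hessian of $E$ at the midpoint of a minimizing geodesic $\gamma$ is twice the index form of $\gamma$ on Jacobi fields broken at time $\frac12$. It is nonnegative, and it is degenerate exactly when $y,y'$ are conjugate along $\gamma$; see \cite[\S16]{Mil} or \cite{BBN}.

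If $(y,y')$ is not focusing, the zeros of $E$ are thus nondegenerate and finite in number. Choose coordinate balls about them and $c>0$ such that $\partial_w^2E\geq c$ on the balls and $E\geq c$ outside, for $(y,y')$ and all nearby pairs. If $w,w'$ lie in one ball and $E(w),E(w')\leq\eps$, then
\[
0\leq E\big(\tfrac{w+w'}2\big)\leq\eps-\tfrac c8|w-w'|^2 .
\]
So $W(\eps)\lesssim1$ for $\eps<c$, and this bound is trivial for $\eps\geq c$. A finite covering proves the second claim.

At a focusing pair, Taylor's formula gives $E\lesssim|w_1|^3+w_2^2+\dots+w_m^2$ in suitable coordinates centered at a midpoint. Hence $W(\eps)\gtrsim\eps^{-1/6}$ for small $\eps$.
\end{proof}

\subsection{The proof of (i)}
By Lemma \ref{lem:FW}, \eqref{W} and \eqref{floor},
\[
\FF_-\lesssim\FF\lesssim\FF_-\,(1+\delta^2v)^{\frac{m-1}2},
\]
and we check that the right side is comparable to $\FF_+$. For $\delta\leq\pi$ it is comparable to $(\kappa+z\delta^2\kappa^2)^{(m-1)/2}$. The base is $\asymp1+z\delta^2$ if $\delta\leq\pi/2$, and $\asymp z\kappa^2\asymp1+z(\pi-\delta)^2$ if $\pi/2\leq\delta\leq\pi$. For $\delta\geq\pi$ we have $1+\delta^2v\asymp1/\kappa$, and the right side is comparable to $(\sqrt z\,\kappa)^{-m}=\FF_+$.

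\subsection{The proof of (ii)}
Suppose that there is no focusing pair with $\delta\leq\pi$. Then for some $\eta>0$ there is none with $\delta\leq\pi+\eta$. In this range $\FF\asymp\FF_-$ by Lemmas \ref{lem:FW} and \ref{lem:focus}. For $\delta\geq\pi+\eta$ we have $\FF_-\asymp\FF_+\asymp z^{-m/2}$, and (i) applies. Conversely, at a focusing pair with $\delta\leq\pi$ we have $v\geq\sqrt z$, so the same two lemmas give $\FF/\FF_-\to\infty$ as $z\to\infty$.

\subsection{The proof of (iii)}
If $m=1$, then $\FF_-\asymp\FF_+$ and (i) applies. Let $m\geq2$. By Lemma \ref{lem:FW} it suffices to prove
\begin{equation}\label{sphere}
W(\eps)\asymp(\pi\rho-\delta+\eps)^{-\frac{m-1}2}
\end{equation}
for small $\eps$. Indeed, \eqref{sphere} then extends to any bounded range of $\eps$ by \eqref{W}, and the upper bound extends to large $\eps$ because $W(\eps)\leq\eps^{-m/2}\vol Y$. By scaling we may take $\rho=1$. For $\delta\leq\pi/2$, \eqref{sphere} follows from \eqref{W} and Lemma \ref{lem:focus}.

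Let $\delta\geq\pi/2$. Put $a=d_h(y,w)$ and $b=d_h(w,y')$, and let $\phi$ be the angle at $y$ between the geodesic to $w$ and a fixed minimizing geodesic to $y'$. By \eqref{shell} we need only consider $|a-\delta/2|\leq\pi/8$. Then $a$ and $\delta-a$ lie in $[\pi/8,5\pi/8]$, and the spherical law of cosines gives
\[
b-(\delta-a)\asymp\cos(\delta-a)-\cos b=\sin a\sin\delta\,(1-\cos\phi)\asymp(\pi-\delta)\phi^2 .
\]
Therefore
\[
E=(2a-\delta)^2+2\big(b^2-(\delta-a)^2\big)\asymp(2a-\delta)^2+(\pi-\delta)\phi^2 .
\]
In polar coordinates we obtain $\vol\{E\leq\eps\}\asymp\sqrt\eps\,\big(\frac{\eps}{\pi-\delta+\eps}\big)^{(m-1)/2}$, which is \eqref{sphere}.

At antipodal points, the formula in (iii) gives $\FF\asymp\FF_-v^{(m-1)/2}\asymp\FF_+$. For $\rho=1$ it gives $\FF\asymp1$, since $\pi-\delta+(z\kappa)^{-1}\asymp\kappa$.\qed

\section{The proof of the criterion for the constant four}

We now prove Theorem \ref{thm:four}. By Theorem \ref{thm:main}, the bound \eqref{HZ} holds with $c=4$ exactly when $\FF$ is bounded. Condition \eqref{crit} says that
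\begin{equation}\label{critW}
W(\eps)\lesssim(\pi-\delta)^{-\frac{m-1}2}\qquad(\eps>0,\ \delta<\pi).
\end{equation}

\subsection{The equivalence}
Assume \eqref{critW}. If $\delta\geq\pi-z^{-1/2}$, then $\FF\lesssim\FF_+\lesssim1$. Otherwise $\FF_-\asymp(\pi-\delta)^{(m-1)/2}$, and Lemma \ref{lem:FW} gives $\FF\lesssim1$.

Conversely, assume that $\FF$ is bounded and let $\delta<\pi$. As $z$ runs over $[1,\infty)$, the number $v$ takes every value $\geq1+\pi^2$, and $\FF_-\geq(\pi-\delta)^{(m-1)/2}$. So Lemma \ref{lem:FW} gives \eqref{critW} for $\eps\leq1/(2+2\pi^2)$. For larger $\eps$ it is trivial.

The two statements about focusing pairs now follow from Lemma \ref{lem:focus}.

\subsection{The case of conjugate radius at least $\pi$}
Assume that no geodesic of length $<\pi$ has conjugate endpoints. We prove \eqref{critW}. For $m=1$ it is contained in \eqref{W}, so let $m\geq2$. Put $\eta=\pi-\delta$ and $\iota=\min\{1,\operatorname{inj}Y\}$. The range $\eta\geq\iota/4$ is covered by Lemma \ref{lem:focus}, and the range $\eps\geq\eta$ by \eqref{W}. We may therefore assume
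\[
0<\eps<\eta<\iota/4 ,
\]
and in particular $\delta>2$. Choose $k>0$ such that the sectional curvature of $Y$ is at least $-k^2$. The comparison theorems used below can be found in \cite{CE}.

The map $\exp_y$ is a local diffeomorphism on $\mathbb B=\{|\zeta|<\pi\}\subset T_yY$. For $0\neq\zeta\in\mathbb B$, let $\xi(\zeta)$ be the unit terminal velocity of the geodesic $\tau\mapsto\exp_y(\tau\zeta)$, $0\leq\tau\leq1$. This vector is the gradient of the corresponding local branch of $|\exp_y^{-1}|$. The Hessian $H(\zeta)$ of that branch annihilates $\xi(\zeta)$. By Hessian comparison, $H(\zeta)\leq C_0:=k\coth(k\iota/4)$ when $|\zeta|\geq\iota/4$.

\medskip
\noindent\textbf{Step 1:} the set $Z=\{\zeta\in\mathbb B:\exp_y\zeta=y'\}$ has a uniformly bounded number of elements. Since the $\xi(\zeta)$ are unit vectors in $T_{y'}Y$, it is enough to show that distinct $\zeta_1,\zeta_2\in Z$ satisfy
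\begin{equation}\label{sep}
|\xi(\zeta_1)-\xi(\zeta_2)|>e^{-2\pi C_0}.
\end{equation}
Consider the manifold
\[
M=\{(\zeta_1,\zeta_2)\in(\mathbb B\setminus\{0\})^2:\exp_y\zeta_1=\exp_y\zeta_2\}.
\]
It is locally parametrized by the common image $p\in Y$, and the diagonal is open and closed in it. Write $\xi_i=\xi(\zeta_i)$, $H_i=H(\zeta_i)$ and $\alpha=|\xi_1-\xi_2|$. Follow the flow $\dot p=-\frac12(\xi_1+\xi_2)$ on $M$, starting from the given pair. Using $H_i\xi_i=0$, we find
\[
\frac d{d\tau}|\zeta_i|=-\Big(1-\frac{\alpha^2}4\Big)\leq0,\qquad\frac{\nabla}{d\tau}(\xi_1-\xi_2)=\frac12(H_1+H_2)(\xi_1-\xi_2).
\]
As long as both $|\zeta_i|\geq\iota/4$, the trajectory stays in a compact subset of $M$ and $\alpha(\tau)\leq e^{C_0\tau}\alpha(0)$.

If \eqref{sep} fails, then $\alpha\leq1$ in this region up to time $2\pi$, so both norms decrease at a rate of at least $\frac34$. Hence the smaller norm reaches $\iota/4$ before time $2\pi$. The difference of the norms is constant, and it is less than $\eta$ because initially $\delta\leq|\zeta_i|<\pi$. At that time both norms are thus less than $\iota$, which forces $\zeta_1=\zeta_2$. This is impossible for a trajectory starting off the diagonal, and \eqref{sep} follows.

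\medskip
\noindent\textbf{Step 2:} every almost minimizing broken geodesic arrives at $y'$ in a direction close to some $\xi(\zeta)$, $\zeta\in Z$. We use Klingenberg's lifting argument. By the Gauss lemma, a curve from $y$ of length $L<\pi$ lifts under $\exp_y$ to a curve starting at $0$ and staying in $\{|\zeta|\leq L\}$. For a continuous family of curves with fixed endpoints and lengths $\leq L$, all the lifts have the same endpoint.

Let $E(w)\leq\eps$ and $b=d_h(w,y')$. By \eqref{shell}, $|2b-\delta|\leq\sqrt\eps$, so $b>\eta$. Join $y$ to $w$ and $w$ to $y'$ by minimizing geodesics. The resulting curve $\gamma$ has length
\[
L\leq\sqrt{\delta^2+\eps}\leq\delta+\eps/4<\pi .
\]
Let $\nu$ be its unit terminal velocity and $\zeta\in Z$ the endpoint of its lift, so that $\delta\leq|\zeta|\leq L$. Put $\xi=\xi(\zeta)$, $\tau_0=\eta/4$ and $y''=\exp_{y'}(\tau_0\xi)$.

For $0\leq\tau\leq\tau_0$, let $\gamma_\tau$ follow $\gamma$ up to $p_\tau=\exp_{y'}(-\tau\nu)$ and then the unique minimizing geodesic to $y''$. Its length is
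\[
L-\tau+d_h(p_\tau,y'')\leq L+\tau_0<\pi .
\]
The lift of $\gamma_0$ ends at a vector of norm $|\zeta|+\tau_0\geq\delta+\tau_0$, and hence so does the lift of $\gamma_{\tau_0}$. The length of $\gamma_{\tau_0}$ is therefore at least $\delta+\tau_0$. With $d_0=d_h(p_{\tau_0},y'')$, this gives
\[
2\tau_0-d_0\leq\eps/4 .
\]
On the other hand, Toponogov's theorem for the hinge at $y'$ yields
\[
\cosh(kd_0)\leq\cosh(2k\tau_0)-\tfrac12\sinh^2(k\tau_0)\,|\nu-\xi|^2 .
\]
By the mean value theorem, $2\tau_0-d_0\geq\frac{\tanh(k\tau_0)}{4k}|\nu-\xi|^2$. We conclude that $|\nu-\xi|\lesssim\sqrt{\eps/\eta}$.

\medskip
\noindent\textbf{Step 3:} conclusion. Every $w$ with $E(w)\leq\eps$ has the form $\exp_{y'}(-b\nu)$, where $|2b-\delta|\leq\sqrt\eps$ and $\nu$ lies in one of a bounded number of spherical caps of radius $C\sqrt{\eps/\eta}$. Polar coordinates at $y'$ give
\[
\vol\{E\leq\eps\}\lesssim\sqrt\eps\,(\eps/\eta)^{\frac{m-1}2},
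\]
which is \eqref{critW}. The proof of Theorem \ref{thm:four} is complete.\qed

\begin{thebibliography}{99}

\bibitem{BFT} G. Barbatis, S. Filippas and A. Tertikas, Critical heat kernel estimates for Schr\"odinger operators via Hardy--Sobolev inequalities, J. Funct. Anal. 208 (2004), 1--30.

\bibitem{BBN} D. Barilari, U. Boscain and R. W. Neel, Small-time heat kernel asymptotics at the sub-Riemannian cut locus, J. Differential Geom. 92 (2012), 373--416.

\bibitem{Car} H. S. Carslaw, The Green's function for a wedge of any angle, and other problems in the conduction of heat, Proc. London Math. Soc. (2) 8 (1910), 365--374.

\bibitem{Ch} J. Cheeger, Spectral geometry of singular Riemannian spaces, J. Differential Geom. 18 (1983), 575--657.

\bibitem{CE} J. Cheeger and D. G. Ebin, Comparison Theorems in Riemannian Geometry, North-Holland, 1975.

\bibitem{CT} J. Cheeger and M. Taylor, On the diffraction of waves by conical singularities I, Comm. Pure Appl. Math. 35 (1982), 275--331.

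\bibitem{CL} T. Coulhon and H.-Q. Li, Estimations inf\'erieures du noyau de la chaleur sur les vari\'et\'es coniques et transform\'ee de Riesz, Arch. Math. 83 (2004), 229--242.

\bibitem{CS} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, Proc. London Math. Soc. 96 (2008), 507--544.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Stability results for Harnack inequalities, Ann. Inst. Fourier 55 (2005), 825--890.

\bibitem{HW} P. Hartman and G. S. Watson, ``Normal'' distribution functions on spheres and the modified Bessel functions, Ann. Probab. 2 (1974), 593--607.

\bibitem{Hsu} E. P. Hsu, Stochastic Analysis on Manifolds, Grad. Stud. Math. 38, Amer. Math. Soc., 2002.

\bibitem{HZ} X. Huang and J. Zhang, Heat kernel estimate in a conical singular space, arXiv:2205.06447.

\bibitem{IKO} K. Ishige, Y. Kabeya and E. M. Ouhabaz, The heat kernel of a Schr\"odinger operator with inverse square potential, Proc. London Math. Soc. 115 (2017), 381--410.

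\bibitem{JZ1} Q. Jia and J. Zhang, Pointwise dispersive estimates for Schr\"odinger and wave equations in a conical singular space, arXiv:2411.16029.

\bibitem{JZ2} Q. Jia and J. Zhang, The effect of geometric focusing on dispersive estimates for the Schr\"odinger and wave equations, arXiv:2606.09280.

\bibitem{L1} H.-Q. Li, Estimations du noyau de la chaleur sur les vari\'et\'es coniques et ses applications, Bull. Sci. Math. 124 (2000), 365--384.

\bibitem{L2} H.-Q. Li, Sur la continuit\'e de H\"older du semi-groupe de la chaleur sur les vari\'et\'es coniques, C. R. Acad. Sci. Paris, Ser. I 337 (2003), 283--286.

\bibitem{LS} V. Liskevich and Z. Sobol, Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients, Potential Anal. 18 (2003), 359--390.

\bibitem{MY} H. Matsumoto and M. Yor, Exponential functionals of Brownian motion, I: Probability laws at fixed time, Probab. Surv. 2 (2005), 312--347.

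\bibitem{MS} P. D. Milman and Yu. A. Semenov, Global heat kernel bounds via desingularizing weights, J. Funct. Anal. 212 (2004), 373--398.

\bibitem{Mil} J. Milnor, Morse Theory, Ann. of Math. Stud. 51, Princeton Univ. Press, 1963.

\bibitem{Mol} S. A. Molchanov, Diffusion processes and Riemannian geometry, Russian Math. Surveys 30 (1975), no. 1, 1--63.

\bibitem{NS} R. W. Neel and L. Sacchelli, Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges, arXiv:2012.12888.

\bibitem{NSS} A. Nowak, P. Sj\"ogren and T. Z. Szarek, Sharp estimates of the spherical heat kernel, J. Math. Pures Appl. 129 (2019), 23--33.

\bibitem{Pi} D. Pirjol, Asymptotic expansion for the Hartman--Watson distribution, arXiv:2001.09579.

\bibitem{Ta} K. Taira, Dispersive estimates and optimality for Schr\"odinger equations on product cones, arXiv:2503.21527.

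\bibitem{Wa} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem{Yor} M. Yor, Loi de l'indice du lacet brownien, et distribution de Hartman--Watson, Z. Wahrsch. Verw. Gebiete 53 (1980), 71--95.

\end{thebibliography}

\end{document}
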